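\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\newcommand{\F}{\mathbb F}
\newcommand{\g}{\mathfrak g}
\newcommand{\X}{\mathcal X}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Simple Lie algebras with a nonsingular derivation]
{Simple Lie algebras of odd characteristic with a nonsingular derivation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the finite-dimensional simple Lie algebras with a nonsingular derivation over an algebraically closed field of any odd characteristic $p$. They are certain Block algebras, certain special algebras and, for $p=3$, the members of one further family. That family contains algebras of Skryabin, along with others which appear to be new. For $p>7$ the answer was deduced by Benkart, Kostrikin and Kuznetsov from the classification of all simple Lie algebras, which is unavailable in characteristic three. Our proof uses no part of that classification. It treats toral switching as a motion along curves in a variety of gradings, and recovers the multiplication by differentiating a single identity along those curves.
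\end{abstract}
\maketitle

\section{Introduction}

A finite-dimensional Lie algebra of characteristic zero which has a nonsingular derivation is nilpotent, by a theorem of Jacobson~\cite{Jac}. In prime characteristic such an algebra can even be simple, and this failure has far-reaching consequences. Shalev~\cite{Sha} used simple algebras with a nonsingular derivation to construct insoluble graded Lie algebras of maximal class, thus disproving Lie algebra analogues of the coclass conjectures. The same simple algebras underlie the classification of the graded Lie algebras of maximal class~\cite{CN}, and several constructions of thin Lie algebras, see~\cite{CM}.

It is therefore natural to ask which simple Lie algebras have a nonsingular derivation. Over an algebraically closed field of characteristic $p>7$ this was answered by Benkart, Kostrikin and Kuznetsov~\cite{BKK}. Their work depends on the classification of the simple modular Lie algebras, which has since been extended to $p>3$, see~\cite{PS}. In characteristic three there are many additional simple algebras and no classification, and to our knowledge the question has remained open.

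The goal of this paper is to answer it in every odd characteristic, by a direct and uniform argument. The precise statement is Theorem~\ref{thm:main}. In outline, a simple Lie algebra with a nonsingular derivation has dimension $m(p^r-1)$ and is one of the following: a Block algebra, with $m=1$; a special algebra, with $m\ge2$; or, when $p=3$, an algebra $S_\kappa(V)$, with $m=3$. The last is obtained by adding one term to the product of divergence-free vector fields in four variables. In a degenerate case this gives algebras of Skryabin~\cite{Skr}. We have not found the remaining algebras $S_\kappa(V)$ in the literature.

Our tool is the {\em toral switching} of Winter~\cite{Win}, Block and Wilson~\cite{BW}, and Premet~\cite{Pre}. Avitabile and Mattarei~\cite{AM} recast it as an operation on gradings, performed by a Laguerre polynomial $L_{p-1}^{(\theta)}(D)$ of a derivation $D$, where the parameter satisfies $\theta^p-\theta=D^p$. We replace $D$ with $sD$ and let the scalar $s$ vary. The switched gradings then form an algebraic curve, which we exploit in two ways. First, an identity valid for all gradings can be differentiated along the curve. Second, the curve returns over $s=0$ to the original grading with its components permuted, and this produces a large group of symmetries. Varieties of tori, and Weyl groups attached to them, were studied in~\cite{FV,BFS}, and we borrow that point of view. Apart from standard facts, the only result we quote is McLaughlin's theorem on groups generated by transvections~\cite{McL}.

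Section~\ref{sec:algebras} describes the algebras. In Section~\ref{sec:switching} we construct the switching curves and derive our basic identity, and in Section~\ref{sec:generic} we apply them to a generic grading. Section~\ref{sec:special} settles a special case, which accounts for the Block and special algebras. The main theorem is proved in Section~\ref{sec:general}. In Section~\ref{sec:comparison} we tell the families apart and compare them with known algebras.

\section{Three families of algebras and some of their properties}\label{sec:algebras}

Throughout the paper $\F$ is an algebraically closed field of characteristic $p>2$, all vector spaces are finite-dimensional, and $V$ is a nonzero vector space over $\F_p$. Independence, bases and subspaces in $V$ always refer to $\F_p$.

Let $\omega\colon V\times V\to\F$ be biadditive and alternating, with zero radical. The {\em Block algebra} $H(V,\omega)$, see~\cite{Blo}, has a basis $\{e_\alpha: 0\ne\alpha\in V\}$ and multiplication
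\[
[e_\alpha,e_\beta]=\omega(\alpha,\beta)e_{\alpha+\beta}.
\]

The other two families are best described together. Let $U$ be a vector space over $\F$, let $V$ be a finite additive subgroup of $U^*$, and let $\kappa\in U^*$. Let $n\colon V\times V\to\ker\kappa$ be biadditive and alternating, with $\alpha(n(\alpha,\beta))=0$. Then $\gamma(n(\alpha,\beta))$ is alternating in $\alpha,\beta,\gamma$. On the space $\bigoplus_{\alpha\ne0}e^\alpha\ker\alpha$, where the $e^\alpha$ are symbols, we define an anticommutative product by
\begin{equation}\label{eq:product}
[e^\alpha t,e^\beta u]
=e^{\alpha+\beta}\bigl(\beta(t)u-\alpha(u)t+\kappa(t)\kappa(u)\,n(\alpha,\beta)\bigr).
\end{equation}
Note that it vanishes when $\alpha$ and $\beta$ are dependent.

\begin{lemma}\label{lemma:jacobi}
For $x=e^\alpha t$, $y=e^\beta u$ and $z=e^\gamma v$, the sum $[[x,y],z]+[[y,z],x]+[[z,x],y]$ equals
\[
e^{\alpha+\beta+\gamma}\bigl(\kappa(u)\kappa(v)J(t)+\kappa(v)\kappa(t)J(u)+\kappa(t)\kappa(u)J(v)\bigr),
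\]
where $J$ is the linear map given by
\[
J(q)=\gamma(n(\alpha,\beta))\,q-\alpha(q)n(\beta,\gamma)-\beta(q)n(\gamma,\alpha)-\gamma(q)n(\alpha,\beta).
\]
\end{lemma}

\begin{proof}
The terms not involving $n$ cancel, because for $n=0$ the product is the usual bracket of vector fields. The terms quadratic in $n$ vanish because $\kappa\circ n=0$. The remaining part of $[[x,y],z]$ is $e^{\alpha+\beta+\gamma}$ times
\begin{multline*}
\kappa(t)\kappa(u)\bigl(\gamma(n(\alpha,\beta))v-(\alpha+\beta)(v)\,n(\alpha,\beta)\bigr)\\
+\bigl(\beta(t)\kappa(u)-\alpha(u)\kappa(t)\bigr)\kappa(v)\,n(\alpha+\beta,\gamma).
\end{multline*}
In the cyclic sum the coefficient of $\kappa(t)\kappa(u)$ is $J(v)$, because $\gamma(v)=0$. The other two coefficients follow by symmetry.
\end{proof}

When $n=0$, $\dim U\ge3$ and $V$ spans $U^*$ over $\F$, we obtain the {\em special algebra} $S(V)$.

Now suppose that $\dim U=4$, that $\kappa\ne0$, and that $V$ and $\kappa$ together span $U^*$ over $\F$. Fix a nonzero alternating $4$-linear form $\det$ on $U^*$, and define $n$ by
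\begin{equation}\label{eq:n}
\xi(n(\alpha,\beta))=\det(\alpha,\beta,\xi,\kappa)\qquad\text{for }\xi\in U^*.
\end{equation}
Cramer's rule gives $J(q)=\kappa(q)q_0$, where $\xi(q_0)=\det(\alpha,\beta,\gamma,\xi)$. Hence the sum in Lemma~\ref{lemma:jacobi} equals $3\kappa(t)\kappa(u)\kappa(v)e^{\alpha+\beta+\gamma}q_0$. For $p=3$ we thus obtain a Lie algebra, which we denote by $S_\kappa(V)$.

\begin{prop}\label{prop:simple}
The Lie algebras $H(V,\omega)$, $S(V)$ and, for $p=3$, $S_\kappa(V)$ are simple and have nonsingular derivations.
\end{prop}

\begin{proof}
Each of them is a $V$-graded algebra $L$ with $L_0=0$. If $f\colon V\to\F$ is additive and injective, then multiplication by $f(\alpha)$ on $L_\alpha$ is a nonsingular derivation.

In $H(V,\omega)$ the map $(\ad e_\alpha)^p$ multiplies $e_\beta$ by $\omega(\alpha,\beta)^p$. Hence every ideal is graded, and an ideal containing $e_\alpha$ contains $e_\beta$ whenever $\omega(\alpha,\beta)\ne0$. Simplicity follows because $V$ is not a union of two proper subgroups.

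In the other cases $\ad(e^\alpha t)$ sends $e^\beta u$ to $e^{\alpha+\beta}(\beta(t)+M)u$, where
$Mu=-\alpha(u)t+\kappa(t)\kappa(u)n(\alpha,\beta)$.
We have $M^3=0$, and $\beta(t)+M$ is unchanged if we add $\alpha$ to $\beta$. Therefore
\begin{equation}\label{eq:power}
(\ad e^\alpha t)^p\text{ acts on }L_\beta\text{ as the scalar }\beta(t)^p.
\end{equation}
These maps separate the components, and so a nonzero ideal $I$ is graded. If $I$ contains some $e^\alpha t$ with $\beta(t)\ne0$ for some $\beta\in V$, then it contains $L_\beta$. It then contains $L_\gamma$ for all $\gamma\notin\F\beta$, and hence equals $L$. Otherwise, let $0\ne e^\alpha t\in I$, where $V$ annihilates $t$. Then $L=S_\kappa(V)$ and $\kappa(t)\ne0$, and we can choose $\beta,\gamma\in V$ with $\det(\alpha,\beta,\gamma,\kappa)\ne0$. The element $[e^\alpha t,e^\beta t]=\kappa(t)^2e^{\alpha+\beta}n(\alpha,\beta)$ of $I$ takes us back to the previous case.
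\end{proof}

We will recognize the first two families by means of the next lemma. For $t\in\Hom(V,\F)$ and $\alpha\in V$ we write $\alpha(t)$ for the value of $t$ at $\alpha$.

\begin{lemma}\label{lemma:recognition}
Let $\dim V\ge2$ and $T=\Hom(V,\F)$. For $0\neq\alpha\in V$ let $T_\alpha$ be a subspace of $T$ with $\alpha(T_\alpha)=0$. Suppose that, whenever $\alpha$ and $\beta$ are independent, we have $\beta(T_\alpha)\ne0$ and
\[
\beta(t)u-\alpha(u)t\in T_{\alpha+\beta}\qquad\text{for all }t\in T_\alpha,\ u\in T_\beta.
\]
Then either $T_\alpha=\F\,\omega(\alpha,\cdot)$ for all $\alpha$, with $\omega$ as above, or $T_\alpha=U\cap\ker\alpha$ for all $\alpha$, where $U\subseteq T$ has dimension at least three and $V$ embeds in $U^*$.
\end{lemma}

\begin{proof}
If $t\in T_\alpha$ and $\beta(t)\ne0$, the map $u\mapsto\beta(t)u-\alpha(u)t$ is injective. Hence all $T_\alpha$ have the same dimension $m$, and $T_{\alpha+\beta}\subseteq T_\alpha+T_\beta$ for independent $\alpha,\beta$.

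Suppose $m\ge2$. The hypothesis for the pair $\alpha,\beta-\alpha$ shows that $T_\alpha\cap T_\beta=T_\alpha\cap\ker\beta$, which has dimension $m-1$. Fix independent $\alpha,\beta$, set $U=T_\alpha+T_\beta$, and choose $0\ne t_0\in T_\alpha\cap T_\beta$. If $\gamma(t_0)\ne0$, then the hyperplanes $T_\gamma\cap T_\alpha$ and $T_\gamma\cap T_\beta$ of $T_\gamma$ are distinct, as otherwise both would equal $T_\alpha\cap T_\beta$. Hence $T_\gamma\subseteq U$. Every other nonzero $\gamma$ is a sum of two independent elements not vanishing on $t_0$, and so $T_\gamma\subseteq U$ in all cases. Because $\dim U=m+1$ and $\gamma(U)\ne0$, we have $T_\gamma=U\cap\ker\gamma$.

Suppose $m=1$. The two-dimensional space $T_\alpha+T_\beta$ is unchanged when $\alpha$ or $\beta$ is replaced with $\alpha+\beta$. These moves generate $\SL_2(\F_p)$, so that space contains $T_\gamma$ for all nonzero $\gamma$ in the span of $\alpha,\beta$. Fix $\alpha$ and $0\ne t_\alpha\in T_\alpha$. Set $t_{i\alpha}=it_\alpha$, and for $\beta\notin\F_p\alpha$ define $t_\beta\in T_\beta$ by $\alpha(t_\beta)=-\beta(t_\alpha)$. It suffices to prove that $\beta\mapsto t_\beta$ is additive, for then we may take $\omega(\beta,\gamma)=\gamma(t_\beta)$.

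The map is additive on any subspace $R\supsetneq\F_p\alpha$ such that the $T_\beta$ with $\beta\in R$ span a two-dimensional space. In fact, on $R$ it is given by $t_\beta=\beta(u_1)u_2-\beta(u_2)u_1$, for a suitable basis $u_1,u_2$ of that space. This proves $t_{\beta+\gamma}=t_\beta+t_\gamma$ unless $t_\alpha,t_\beta,t_\gamma$ are linearly independent. In that case write $t_{\beta+\gamma}=at_\beta+bt_\gamma$. Then $t_{\alpha+\beta+\gamma}=t_\alpha+at_\beta+bt_\gamma$ is a linear combination of $t_{\alpha+\beta}=t_\alpha+t_\beta$ and $t_\gamma$, whence $a=1$. Similarly, $b=1$.
\end{proof}

\section{Switching a grading along a curve}\label{sec:switching}

From here to the end of Section~\ref{sec:general}, $L$ is a simple Lie algebra with a nonsingular derivation. We identify $L$ with $\ad L\subseteq\Der L$, and $p$th powers are taken in $\Der L$.

Consider the restricted subalgebras $\g$ of $\Der L$ which satisfy $[\g,\g]\subseteq L\subseteq\g$ and contain a nonsingular derivation. The one generated by $L$ and a nonsingular derivation is an example. We fix such a $\g$ of minimal dimension. Some torus of $\g$ has zero centralizer in $L$, for instance that generated by the semisimple part of a nonsingular element. Let $r$ be the maximal dimension of such a torus, and set $V=\F_p^r$.

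A {\em frame} is a basis $(t_1,\dots,t_r)$ of such a torus $T$, with $t_i^p=t_i$. The simultaneous eigenspaces of a frame form a grading
\[
L=\bigoplus_{\alpha\in V}L_\alpha,\qquad L_0=0,
\]
whose support spans $V$. The frame identifies $T$ with $\Hom(V,\F)$. The projections on the simultaneous eigenspaces of commuting toral elements are polynomials in those elements, and so their ranks are locally constant. Hence the set $\X$ of frames is open and closed in the variety of commuting $r$-tuples of toral elements of $\g$.

Fix a frame, and let $C$ be the centralizer of $T$ in $\g$. Then $\g=C\oplus L$ and $C$ is abelian. By maximality $C=T\oplus N$, where $N$ consists of the nilpotent elements of $C$. We regard $\beta\in V$ as a linear form on $\g$ which vanishes on $N\oplus L$. Then $\beta(c^p)=\beta(c)^p$ for $c\in C$.

By Jacobson's formula the $p$th power map is additive modulo $L$. Hence the condition
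\[
x^p\equiv\pi(x)^p+\nu(x)\pmod L,\qquad \pi(x)\in T,\quad\nu(x)\in N,
\]
defines a linear map $\pi\colon L\to T$ and a $p$-semilinear map $\nu\colon L\to N$. We set $\tilde\beta=\beta\circ\pi$.

If $x\in L_\alpha$, then $x^p\in C$, and $\tilde\beta(x)^p$ is the only eigenvalue of $x^p$ on $L_\beta$. In particular $\pi\ne0$, because otherwise $L$ would be nilpotent by the Engel--Jacobson theorem. Because $L_0=0$, the derivation $x^p$ annihilates $L_{i\alpha}$ for all $i\in\F_p$. Consequently,
\begin{equation}\label{eq:zero}
\tilde\alpha(x)=0\qquad\text{for }x\in L_\alpha.
\end{equation}
This is the identity which we are going to differentiate.

Fix $0\ne w\in L_\zeta$, and let $C^w$ be its centralizer in $C$. The pairs $(s,z)\in\F\times C^w$ with
\begin{equation}\label{eq:AS}
z-z^p=s^pw^p
\end{equation}
form a closed subgroup of the additive group $\F\times C^w$. Let $Y_w$ be its identity component. The differential of $z\mapsto z-z^p$ is the identity, so $s\colon Y_w\to\F$ is a separable isogeny. Thus $Y_w$ is a smooth irreducible curve, with local parameter $s$ at the origin, where $z=\sum_{j\ge1}(sw)^{p^j}$. For $(s,z)\in Y_w$ set
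\begin{equation}\label{eq:switch}
t_{i,s}=t_i-\zeta(t_i)(sw+z).
\end{equation}
These elements commute, and they are toral by Jacobson's formula and Equation~\eqref{eq:AS}. Because $Y_w$ is connected they form a frame. We obtain a morphism $Y_w\to\X$, the {\em switching curve} of $w$. This is toral switching by $sw$, with $-z$ in the role of the Laguerre parameter of~\cite{AM}.

Objects attached to the frame~\eqref{eq:switch} will carry a subscript $s$, although they depend on $z$ as well. All the maps $\pi_s$ take values in $\Hom(V,\F)$, which we identify with $T$. Let
\[
E_s=\sum_{i=0}^{p-1}s^i(\ad w)^i/i!.
\]
For $x\in L_\alpha$ let $x_s$ be the projection of $E_sx$ on the new component $L_{\alpha,s}$. This is a regular function on $Y_w$. Modulo $s^p$ the map $E_s$ is an automorphism which sends $t_i$ to $t_{i,s}$. Hence
\begin{equation}\label{eq:transport}
x_s\equiv E_sx\quad\text{and}\quad[x_s,y_s]\equiv[x,y]_s\pmod{s^p}.
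\end{equation}
The map $\pi_s$ involves $p^e$th roots of regular functions on $Y_w$, for some $e$. We expand those in $\F[[s^{1/p^e}]]$. An identity which holds on a dense subset of $Y_w$ then holds for the expansions.

\begin{prop}\label{prop:variation}
There are linear maps $\lambda_{ij}\colon L\to T$, almost all zero, such that for $x\in L$ we have
\[
\pi_s(x)=\pi(x)+\tilde\zeta(x)\sum_{j\ge0}\bigl(s\pi(w)\bigr)^{p^j}
+\sum_{j\ge1}\sum_{i=1}^{p-1}s^{i/p^j}\lambda_{ij}(x).
\]
If $[L_\zeta,L_\zeta]=0$, then $\lambda_{ij}=0$ for $i>1$. For homogeneous $x$, the coefficient of $s$ in $\pi_s(x_s)$ is
\begin{equation}\label{eq:derivative}
\pi([w,x])+\tilde\zeta(x)\pi(w).
\end{equation}
\end{prop}

\begin{proof}
The semisimple elements of $C^w$ lie in $T\cap\ker\zeta$, which the switching leaves fixed, and its nilpotent elements lie in $N_s$. Hence $\beta_s=\beta$ on $C^w$. In particular $\beta_s(z)=\beta(z)$, and Equation~\eqref{eq:switch} gives
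\[
\beta_s(t)=\beta(t)+\zeta(t)\beta(z)\qquad\text{for }t\in T.
\]

Let $c\in N$, and write $E_sc=c+\sum_{i=1}^{p-1}s^iu_i(c)$, where $u_i(c)\in L_{i\zeta}$. Because $[w^p,c]=0$ we have $[t,E_sc]=\zeta(t)[sw,E_sc]$ for $t\in T$. As $z$ commutes with $E_sc$, it follows that $E_sc\in C_s$. Now $u_i(c)^p\in C^w$, and so
\[
\beta_s(c)^p=\beta_s\bigl((E_sc)^p\bigr)
=\beta_s(c^p)+\sum_{i=1}^{p-1}\bigl(s^i\tilde\beta(u_i(c))\bigr)^p.
\]
Since $c$ is nilpotent, iteration yields the finite sum
\[
\beta_s(c)=\sum_{j\ge0}\sum_{i=1}^{p-1}\bigl(s^i\tilde\beta(u_i(c^{p^j}))\bigr)^{1/p^j}.
\]
The expansion follows on substituting this in
\[
\tilde\beta_s(x)^p=\beta_s(x^p)=\tilde\beta(x)^p+\tilde\zeta(x)^p\beta(z)+\beta_s(\nu(x))
\]
and taking $p$th roots. If $[L_\zeta,L_\zeta]=0$, then $u_i=0$ for $i>1$.

Finally, $x_s=x+s[w,x]+\cdots$ involves only integral powers of $s$, while none of the exponents $i/p^j$ is an integer. Hence the maps $\lambda_{ij}$ do not contribute to the coefficient of $s$ in $\pi_s(x_s)$.
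\end{proof}

\begin{prop}\label{prop:mult}
For every frame, and all $x\in L_\alpha$ and $y\in L_\beta$, we have
\begin{equation}\label{eq:mult}
\tilde\alpha([x,y])=\tilde\beta(x)\tilde\alpha(y).
\end{equation}
\end{prop}

\begin{proof}
By Equation~\eqref{eq:zero} we have $\tilde\alpha_s(x_s)=0$ on the switching curve of $y$. Take the coefficient of $s$.
\end{proof}

For $x\in L_\alpha$ and $y\in L_\beta$ we set
\[
\Lambda(x,y)=\pi([x,y])-\tilde\beta(x)\pi(y)+\tilde\alpha(y)\pi(x).
\]
Thus $\Lambda$ is bilinear and skew-symmetric. It measures the failure of $x\mapsto e^\alpha\pi(x)$ to be a homomorphism for the product~\eqref{eq:product} with $n=0$. Proposition~\ref{prop:mult} says that both $\alpha$ and $\beta$ annihilate $\Lambda(x,y)$.

\section{Generic gradings and their symmetries}\label{sec:generic}

Fix an irreducible component $\X^0$ of $\X$. The group $\GL(V)$ acts on $\X$ by relabelling the components of a grading. Let $W$ be the stabilizer of $\X^0$.

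For $\alpha,\beta,\xi\in V$ consider the subspaces
\begin{equation}\label{eq:subspaces}
\{x\in L_\alpha:\tilde\beta(x)=0\},\qquad
\{x\in L_\alpha:\xi(\Lambda(x,L_\beta))=0\},
\end{equation}
and all their intersections. For homogeneous $x$ we have $\pi(x)^{p^e}=x^{p^e}$, provided $p^{e-1}\ge\dim L$. Hence these finitely many subspaces are defined by linear equations whose coefficients are $p^e$th roots of regular functions on $\X^0$. Their dimensions are therefore constant on a dense open subset of $\X^0$. We fix such a subset, meeting no other component of $\X$, and call its elements {\em generic frames}.

From now on our frame is generic, and we will use this in two ways. First, any of its switching curves lies in $\X^0$, and a dense subset of that curve consists of generic frames. Hence an identity valid for all generic frames can be differentiated. Second, any relation among the dimensions of the above subspaces is preserved when an element of $W$ is applied to all the indices. This includes inclusions between those subspaces.

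\begin{lemma}\label{lemma:span}
For each nonzero $\beta\in V$, the elements $\alpha$ with $\tilde\beta(L_\alpha)\ne0$ span $V$. If $\alpha$ and $\beta$ are dependent, then $[L_\alpha,L_\beta]=0$.
\end{lemma}

\begin{proof}
The subspace $V_0=\{\beta\in V:\tilde\beta=0\}$ is proper, and is the same for all generic frames. If $V'$ is any proper subspace of $V$ and $A=\sum_{\alpha\notin V'}L_\alpha$, then $A+[A,A]$ is a nonzero ideal. Hence
\begin{equation}\label{eq:generate}
L=A+[A,A].
\end{equation}
Suppose that $\tilde\beta(A)=0$. Differentiating $\tilde\beta(x)=0$ along the curve of $w$, for homogeneous $x,w\in A$, we find $\tilde\beta([w,x])=0$ by~\eqref{eq:derivative}. Thus $\beta\in V_0$. This proves the first assertion for $\beta\notin V_0$.

Let $\alpha\notin V_0$, and let $x,x'$ be homogeneous, with degrees in $\F_p^*\alpha+V_0$. We claim that $u=[x,x']$ is zero. By Equations~\eqref{eq:zero} and~\eqref{eq:mult}, for $y\in L_\beta$ we have
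\[
\tilde\alpha([x,[x',y]])=\tilde\beta(x)\tilde\beta(x')\tilde\alpha(y).
\]
This is symmetric in $x$ and $x'$, and so $\tilde\alpha([u,L])=0$. If $\tilde\beta(u)\ne0$, then $u^p$ is bijective on $L_\beta$, whence $\tilde\alpha(L_\beta)=0$. Thus $\tilde\beta(u)=0$ for a spanning set of elements $\beta$, and $\pi(u)=0$.

Now suppose that, for every generic frame, $\pi$ annihilates all elements $v=[w_j,[\dots,[w_1,u]]]$, with $u$ as above and $w_1,\dots,w_j$ homogeneous. Differentiating, and using~\eqref{eq:transport} and~\eqref{eq:derivative}, we find $\pi([w,v])=0$ for all homogeneous $w$. By induction on $j$, the ideal generated by $u$ lies in $\ker\pi\ne L$. This proves our claim.

Equation~\eqref{eq:generate} with $V'=V_0$ now shows that $L_\gamma=0$ for $\gamma\in V_0$. Hence the annihilator $T_0$ of $V_0$ in $T$ contains a nonsingular derivation. Because $\pi(L)\subseteq T_0$, the subalgebra $T_0\oplus N\oplus L$ is restricted. The minimality of $\g$ forces $V_0=0$, and both assertions follow.
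\end{proof}

We can now dispose of the fractional powers in Proposition~\ref{prop:variation}, and differentiate a second time.

\begin{lemma}\label{lemma:second}
Let $x\in L_\alpha$, $y\in L_\beta$ and $0\ne w\in L_\zeta$. On the switching curve of $w$, the expansion of $\pi_s(x_s)$ is a power series in $s$, and
\begin{equation}\label{eq:first-order}
\pi_s(x_s)\equiv\pi(x)+s\bigl(\Lambda(w,x)+\tilde\alpha(w)\pi(x)\bigr)\pmod{s^2}.
\end{equation}
Moreover,
\begin{equation}\label{eq:second}
\alpha\bigl(\Lambda(w,[x,y])\bigr)
=\beta\bigl(\Lambda(w,x)\bigr)\,\tilde\alpha(y)+\tilde\beta(x)\,\alpha\bigl(\Lambda(w,y)\bigr).
\end{equation}
\end{lemma}

\begin{proof}
By Lemma~\ref{lemma:span} we have $\lambda_{ij}=0$ for $i>1$. Fix $j$ and set $\lambda=\lambda_{1j}$. Reading $\tilde\alpha_s(x_s)=0$ modulo $s$ gives $\alpha(\lambda(x))=0$. Now read the identity
\begin{equation}\label{eq:mult-s}
\tilde\alpha_s([x_s,y_s])=\tilde\beta_s(x_s)\tilde\alpha_s(y_s)
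\end{equation}
modulo $s$. Because $p$ is odd, a sum $p^{-a}+p^{-b}$ with $a,b\ge1$ is less than $1$, is not a power of $p$, and determines $\{a,b\}$. Hence the coefficients of $s^{1/p^j}$ and $s^{2/p^j}$ give
\[
\alpha(\lambda([x,y]))=\beta(\lambda(x))\tilde\alpha(y)+\tilde\beta(x)\alpha(\lambda(y)),
\qquad
\beta(\lambda(x))\,\alpha(\lambda(y))=0.
\]
Suppose $\lambda(x)\ne0$. By Lemma~\ref{lemma:span} we can choose $\beta$ and $y$ with $\beta(\lambda(x))\ne0$ and $\tilde\alpha(y)\ne0$. Then $\alpha(\lambda(y))=0$, and so $\alpha(\lambda([x,y]))\ne0$. This contradicts the second equation applied to the pair $x,[x,y]$. Hence $\lambda=0$.

Equation~\eqref{eq:first-order} now restates~\eqref{eq:derivative}. Take the coefficient of $s$ in Equation~\eqref{eq:mult-s}. The terms involving $\tilde\alpha(w)$ and $\tilde\beta(w)$ cancel by Equation~\eqref{eq:mult}, and Equation~\eqref{eq:second} remains.
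\end{proof}

The next lemma uses the following case of McLaughlin's theorem~\cite{McL}. {\em If $p$ is odd and $\dim_{\F_p}V\ge2$, an irreducible subgroup of $\GL(V)$ generated by transvections is either $\SL(V)$ or the symplectic group of a nondegenerate alternating form on $V$.}

\begin{lemma}\label{lemma:Weyl}
One of the following holds.
\begin{enumerate}
\item[(a)] There is a nondegenerate alternating form $\omega\colon V\times V\to\F_p$ such that $\pi(L_\alpha)=\F\,\omega(\alpha,\cdot)$ for all $\alpha$.
\item[(b)] We have $r\ge3$ and $W\supseteq\SL(V)$, and $\tilde\beta(L_\alpha)\ne0$ whenever $\alpha$ and $\beta$ are independent.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $w\in L_\zeta$ and $\tilde\beta(w)\ne0$. We claim that $\beta(z)\ne0$ for some point $(0,z)$ of $Y_w$. Otherwise the homomorphism $(s,z)\mapsto\beta(z)$ would factor through the separable isogeny $s$. It would then be a polynomial $f(s)$ with $f-f^p=s^p\tilde\beta(w)^p$. Such a polynomial must have degree one, and comparing the coefficients of $s$ gives a contradiction.

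At such a point $z$ is toral and $\zeta(z)=0$. The frame~\eqref{eq:switch} is then the original frame relabelled by the transvection $\gamma\mapsto\gamma-\gamma(z)\zeta$. It lies in $\X^0$, and the original frame lies in no other component. Hence this transvection belongs to $W$.

Let $W_0$ be the subgroup generated by the transvections in $W$. We have shown that, if $\tilde\beta(L_\zeta)\ne0$, then $W_0$ contains a transvection with centre $\F_p\zeta$ which moves $\beta$. In particular $r\ge2$, and by Lemma~\ref{lemma:span} the group $W_0$ is irreducible.

If $W_0=\Sp(V,\omega)$, which includes the case $r=2$, then $\tilde\beta(L_\zeta)\ne0$ implies $\omega(\zeta,\beta)\ne0$. Since $W_0$ is transitive on nonzero vectors, (a) follows. Otherwise $r\ge3$ and $W_0=\SL(V)$. This group is transitive on independent pairs, which gives (b).
\end{proof}

\section{A model special case}\label{sec:special}

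We first deal with the situations where $\pi$ alone determines the multiplication.

\begin{prop}\label{prop:flat}
In case {\rm(a)} of Lemma~\ref{lemma:Weyl}, and in case {\rm(b)} with $\Lambda=0$, the algebra $L$ is isomorphic to some $H(V,\omega)$ or $S(V)$.
\end{prop}

\begin{proof}
In case (a) write $\pi(x)=b(x)\omega(\alpha,\cdot)$ for $x\in L_\alpha$. We claim that $b([x,y])=\omega(\alpha,\beta)b(x)b(y)$ for $y\in L_\beta$. If $\omega(\alpha,\beta)\ne0$ this is Equation~\eqref{eq:mult}. If $\alpha,\beta$ are dependent it follows from Lemma~\ref{lemma:span}. In the remaining case choose $\gamma$ orthogonal to $\alpha$ but not to $\beta$. Differentiating $\tilde\gamma(x)=0$ along the curve of $y$ gives $\tilde\gamma([x,y])=\tilde\beta(x)\tilde\gamma(y)=0$, whence $b([x,y])=0$. Thus $x\mapsto b(x)e_\alpha$ is a homomorphism onto $H(V,\omega)$, and it is injective because $L$ is simple.

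In case (b) with $\Lambda=0$, the map $x\mapsto e^\alpha\pi(x)$ is a nonzero homomorphism for the product~\eqref{eq:product} with $n=0$, and hence is injective. Lemma~\ref{lemma:recognition} applies to the spaces $T_\alpha=\pi(L_\alpha)$. Its first alternative gives $H(V,\omega)$, with $e_\alpha=e^\alpha\omega(\alpha,\cdot)$, and its second gives $S(V)$.
\end{proof}

\begin{prop}\label{prop:one}
In case {\rm(b)}, if $\dim L_\alpha=1$ for all $\alpha\ne0$, then $\Lambda=0$.
\end{prop}

\begin{proof}
Let $x\in L_\alpha$, $x'\in L_{-\alpha}$ and $w\in L_\zeta$ be nonzero. If $\beta\notin\F_p\alpha$ and $0\neq y\in L_\beta$, then $\tilde\alpha(y)\ne0$, and Equation~\eqref{eq:mult} gives $[x,[x',y]]=\tilde\beta(x)\tilde\beta(x')y$. By~\eqref{eq:transport}, on the curve of $w$ the elements $x_s,x'_s,y_s$ satisfy this relation modulo $s^p$, with the same scalar. Applying $\tilde\alpha_s$ we find
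\[
\tilde\beta_s(x_s)\tilde\beta_s(x'_s)\equiv\tilde\beta(x)\tilde\beta(x')\pmod{s^3}.
\]
This also holds, trivially, for $\beta\in\F_p\alpha$. A quadratic form over $\F$ which vanishes on $\F_p^r$ is zero. Hence, writing $\pi_s(x_s)=\sum a_is^i$ and $\pi_s(x'_s)=\sum b_is^i$, we have
\[
a_0b_1+a_1b_0=0,\qquad a_0b_2+a_1b_1+a_2b_0=0
\]
in the symmetric algebra of $T$, with $a_0,b_0\ne0$.

If $b_0\notin\F a_0$, the first equation shows that $a_0$ divides $a_1$. If $b_0=ca_0$, it shows that $b_1=-ca_1$, and then $a_0$ divides $a_1^2$ by the second. In either case $a_1\in\F a_0$, and so $\Lambda(w,x)\in\F\pi(x)$ by Equation~\eqref{eq:first-order}. If $\zeta,\alpha$ are independent, then $\zeta$ annihilates $\Lambda(w,x)$ but not $\pi(x)$, whence $\Lambda(w,x)=0$. If they are dependent, then $\Lambda(w,x)=0$ by Lemma~\ref{lemma:span}.
\end{proof}

\section{The general case}\label{sec:general}

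\begin{theorem}\label{thm:main}
Let $L$ be a finite-dimensional Lie algebra over an algebraically closed field of characteristic $p>2$. Then $L$ is simple and has a nonsingular derivation if and only if it is isomorphic to one of the following:
\begin{enumerate}
\item a Block algebra $H(V,\omega)$, of dimension $|V|-1$;
\item a special algebra $S(V)$, of dimension $(\dim U-1)(|V|-1)$;
\item for $p=3$, an algebra $S_\kappa(V)$, of dimension $3(|V|-1)$.
\end{enumerate}
\end{theorem}

By Propositions~\ref{prop:simple} and~\ref{prop:flat}, it remains to treat case (b) of Lemma~\ref{lemma:Weyl} with $\Lambda\ne0$. We assume this throughout the section.

Let $Q$ be a three-dimensional subspace of $V$, with a fixed nonzero alternating trilinear form $d_Q$. Let $\alpha,\beta\in Q$ be independent. For $x\in L_\alpha$ and $y\in L_\beta$, Proposition~\ref{prop:mult} allows us to define a scalar $\langle x,y\rangle=\langle y,x\rangle$, depending on $Q$, by
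\[
\xi(\Lambda(x,y))=\langle x,y\rangle\,d_Q(\alpha,\beta,\xi)\qquad\text{for }\xi\in Q.
\]
If $\alpha,\beta,\zeta$ form a basis of $Q$ and $w\in L_\zeta$, then Equation~\eqref{eq:second} becomes
\begin{equation}\label{eq:cocycle}
\langle w,[x,y]\rangle=\tilde\beta(x)\langle w,y\rangle-\tilde\alpha(y)\langle w,x\rangle.
\end{equation}

\begin{lemma}\label{lemma:quadratic}
Let $\alpha,\beta,\gamma$ be a basis of $Q$. If $x,y,z,w$ are homogeneous of degrees $\alpha,\beta,\gamma,\alpha-\beta$, respectively, then
\begin{equation}\label{eq:quadratic}
\langle x,y\rangle\langle z,w\rangle+\langle x,z\rangle\langle y,w\rangle+\langle x,w\rangle\langle y,z\rangle=0.
\end{equation}
\end{lemma}

\begin{proof}
Fix $x,y,w$, and denote the left-hand side by $\Sigma(z)$. Set $\delta=\alpha+\beta$ and
\[
\varepsilon=\langle w,[x,y]\rangle-\tilde\beta(x)\langle w,y\rangle+\tilde\alpha(y)\langle w,x\rangle.
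\]
Pair the Jacobi identity for $x,y,z$ with $w$. Equation~\eqref{eq:cocycle} applies to the three outer brackets, and to $[y,z]$ and $[z,x]$, while for $[x,y]$ it holds with error $\varepsilon$. For example,
\[
\langle w,[[x,y],z]\rangle=\tilde\gamma([x,y])\langle w,z\rangle-\tilde\delta(z)\langle w,[x,y]\rangle,
\]
where
\[
\tilde\gamma([x,y])=\tilde\beta(x)\tilde\gamma(y)-\tilde\alpha(y)\tilde\gamma(x)+\langle x,y\rangle\,d_Q(\alpha,\beta,\gamma).
\]
In the cyclic sum, the part of the coefficient of $\langle w,z\rangle$ which does not involve $d_Q$ is
\[
\tilde\beta(x)\tilde\gamma(y)-\tilde\alpha(y)\tilde\gamma(x)
-(\tilde\beta+\tilde\gamma)(x)\,\tilde\gamma(y)+(\tilde\gamma+\tilde\alpha)(y)\,\tilde\gamma(x)=0,
\]
and similarly for $\langle w,x\rangle$ and $\langle w,y\rangle$. We are left with
\begin{equation}\label{eq:error}
d_Q(\alpha,\beta,\gamma)\,\Sigma(z)=\varepsilon\,\tilde\delta(z).
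\end{equation}
This holds for every $\gamma$ which completes $\alpha,\beta$ to a basis of $Q$, and it remains to prove that $\varepsilon=0$.

Take $\gamma$ with $d_Q(\alpha,\beta,\gamma)=1$, and choose $z\in L_\gamma$ and $z'\in L_{\gamma+\delta}$ with $\tilde\delta(z)=\tilde\delta(z')=1$. Then $\tilde\gamma(z')=-1$. None of $\alpha,\beta,\alpha-\beta$ lies in the span of $\gamma,\delta$. Hence Equations~\eqref{eq:cocycle} and~\eqref{eq:error} give
\[
\Sigma([z,z'])=\Sigma(z')+\Sigma(z)=2\varepsilon.
\]
On the other hand, $\tilde\gamma([z,z'])=-1$ by Equation~\eqref{eq:mult}, and so $\tilde\delta([z,z'])=2$ by Equation~\eqref{eq:zero}. Because $d_Q(\alpha,\beta,2\gamma+\delta)=2$, Equation~\eqref{eq:error} gives $\Sigma([z,z'])=\varepsilon$. Hence $\varepsilon=0$.
\end{proof}

\begin{lemma}\label{lemma:rank}
For independent $\alpha,\beta\in Q$, the pairing $\langle\ ,\ \rangle$ on $L_\alpha\times L_\beta$ has rank one. Its kernel in $L_\alpha$ depends neither on $\beta$ nor on $Q$.
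\end{lemma}

\begin{proof}
The group $\SL(V)$ is transitive on the triples $(\alpha,\beta,Q)$. Hence all these pairings have the same rank, which is positive because $\Lambda\ne0$. Suppose it is at least two. In the notation of Lemma~\ref{lemma:quadratic}, we can then choose $x\in L_\alpha$ with $\tilde\gamma(x)=0$ and $\langle x,L_\beta\rangle\ne0$.

If $\langle x,L_{\alpha-\beta}\rangle=0$, fix $y$ with $\langle x,y\rangle\ne0$. Equation~\eqref{eq:quadratic} shows that the pairing on $L_\gamma\times L_{\alpha-\beta}$ has rank at most one, a contradiction. Otherwise, set $z=[x,u]$, where $u\in L_{\gamma-\alpha}$ and $\tilde\alpha(u)=-1$. Equation~\eqref{eq:cocycle} gives $\langle z,y\rangle=\langle x,y\rangle$ and $\langle z,w\rangle=\langle x,w\rangle$ for all $y\in L_\beta$ and $w\in L_{\alpha-\beta}$. Hence Equation~\eqref{eq:quadratic} reads
\[
\langle x,z\rangle\langle y,w\rangle=-2\langle x,y\rangle\langle x,w\rangle.
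\]
The right-hand side is a form of rank exactly one in $y$ and $w$, which is again a contradiction. This proves the first assertion.

Let $K(\alpha,\beta,Q)$ be the kernel in $L_\alpha$. Recall that three nonzero decomposable tensors with zero sum have proportional factors in all positions except at most one. Applied to Equation~\eqref{eq:quadratic}, this gives $K(\alpha,\beta,Q)=K(\alpha,\gamma,Q)$, or one of the equalities obtained from it by permuting $\alpha,\beta,\gamma$ cyclically. Such permutations are induced by $\SL(V)$, and so all three equalities hold, for every basis of $Q$. Hence $K(\alpha,\beta,Q)=K(\alpha,Q)$ is independent of $\beta$.

Finally, let $\alpha,\beta,\xi,\xi'$ be independent, and let $Q$ and $Q'$ be spanned by $\alpha,\beta,\xi$ and by $\alpha,\beta,\xi'$. The forms $\xi\circ\Lambda$ and $\xi'\circ\Lambda$ on $L_\alpha\times L_\beta$ have rank one, and so has their sum. Hence $K(\alpha,Q)=K(\alpha,Q')$ or $K(\beta,Q)=K(\beta,Q')$. Some element of $\SL(V)$ interchanges $\alpha$ with $\beta$ and $\xi$ with $\xi'$, so both hold. Any two three-dimensional subspaces containing $\alpha$ are connected by a chain of such pairs $Q,Q'$.
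\end{proof}

On each $L_\alpha$ choose a linear form $\kappa$ with this kernel. Then
\begin{equation}\label{eq:factor}
\Lambda(x,y)=\kappa(x)\kappa(y)\,n(\alpha,\beta),\qquad
\langle x,y\rangle=\kappa(x)\kappa(y)\,g_Q(\alpha,\beta),
\end{equation}
for certain $n(\alpha,\beta)\in T$ and nonzero scalars $g_Q(\alpha,\beta)=g_Q(\beta,\alpha)$. We set $n(\alpha,\beta)=0$ for dependent $\alpha,\beta$. Equation~\eqref{eq:cocycle} now reads
\begin{equation}\label{eq:kappa}
g_Q(\zeta,\alpha+\beta)\,\kappa([x,y])
=g_Q(\zeta,\beta)\,\tilde\beta(x)\kappa(y)-g_Q(\zeta,\alpha)\,\tilde\alpha(y)\kappa(x).
\end{equation}

\begin{lemma}\label{lemma:normalize}
The map $(\pi,\kappa)\colon L_\alpha\to T\oplus\F$ is injective. For independent $\alpha,\beta$, the forms $\tilde\beta$ and $\kappa$ on $L_\alpha$ are linearly independent. The forms $\kappa$ can be rescaled so that each function $g_Q$ is constant.
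\end{lemma}

\begin{proof}
By Equations~\eqref{eq:factor} and~\eqref{eq:kappa}, the homogeneous elements annihilated by both $\pi$ and $\kappa$ span a proper ideal, which must be zero. If $\tilde\beta$ and $\kappa$ were proportional on $L_\alpha$ for one independent pair, they would be so for all, by the action of $\SL(V)$. Then all $L_\alpha$ would be one-dimensional, contrary to Proposition~\ref{prop:one}.

We may therefore take $\kappa(x)=0$ and $\tilde\beta(x)=\kappa(y)=1$ in Equation~\eqref{eq:kappa}. It follows that, for independent $\beta,\beta'$, the ratio
\[
c(\beta,\beta')=g_Q(\zeta,\beta')/g_Q(\zeta,\beta)
\]
is the same for all $\zeta\in V$ outside their span, where $Q$ is spanned by $\beta,\beta',\zeta$. Clearly $c(\beta,\beta')c(\beta',\beta)=1$. For pairwise independent $\beta,\beta',\beta''$ we have $c(\beta,\beta')c(\beta',\beta'')=c(\beta,\beta'')$. To see this, take $\zeta$ outside their span if they are coplanar, and $\zeta=\beta+\beta'+\beta''$ otherwise.

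The independent pairs are the edges of a complete multipartite graph with at least three parts, whose cycles are generated by triangles. Hence $c(\beta,\beta')=h(\beta')/h(\beta)$ for some function $h$ with values in $\F^*$. After multiplying $\kappa$ by $h(\beta)$ on each $L_\beta$, we have $g_Q(\zeta,\beta)=g_Q(\zeta,\beta')$ for every basis $\zeta,\beta,\beta'$ of $Q$. Thus $g_Q$ does not depend on its second argument, and being symmetric it is constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Normalize $\kappa$ as in Lemma~\ref{lemma:normalize}. The function $\Phi(\alpha,\beta,\gamma)=\gamma(n(\alpha,\beta))$ restricts on each $Q$ to a nonzero multiple of $d_Q$. Hence it is alternating, and being additive in $\gamma$ it is additive in each argument.

Identify $L_\alpha$ with its image $U_\alpha$ in $T\oplus\F$. Let $\kappa$ also denote the projection on $\F$, and extend the elements of $V$ to linear forms vanishing on the summand $\F$. By Equations~\eqref{eq:factor} and~\eqref{eq:kappa}, the multiplication of $L=\bigoplus e^\alpha U_\alpha$ is given by Equation~\eqref{eq:product}.

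The spaces $T_\alpha=U_\alpha\cap T$ satisfy the hypotheses of Lemma~\ref{lemma:recognition}, by Lemma~\ref{lemma:normalize}. For independent $\alpha,\beta$ choose $t\in U_\alpha$ and $u\in U_\beta$ with $\beta(t)=\alpha(u)=0$ and $\kappa(t)=\kappa(u)=1$. Their product shows that $0\ne n(\alpha,\beta)\in T_{\alpha+\beta}$. Since $\alpha$ annihilates this element but not $T_{\alpha+\beta}$, we have $\dim T_{\alpha+\beta}\ge2$. Hence $T_\alpha=U_0\cap\ker\alpha$ for all $\alpha$, where $U_0\subseteq T$ has dimension at least three and contains all values of $n$.

Choose $q_\alpha\in U_\alpha$ with $\kappa(q_\alpha)=1$. We apply Lemma~\ref{lemma:jacobi} to independent $\alpha,\beta,\gamma$, for which $\Phi(\alpha,\beta,\gamma)\ne0$. The Jacobi identity for $q_\alpha$, $q_\beta$ and $v\in T_\gamma$ gives $J(v)=0$. Hence $T_\gamma$ lies in the span of $n(\beta,\gamma)$ and $n(\gamma,\alpha)$, and so $\dim U_0=3$. The Jacobi identity for $q_\alpha,q_\beta,q_\gamma$ gives $J(q_\alpha+q_\beta+q_\gamma)=0$, whence
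\[
q_\alpha+q_\beta+q_\gamma\in U_0.
\]
Applying $\kappa$ we find that $p=3$.

Given nonzero $\alpha$ and $\alpha'$, choose $\beta,\gamma$ spanning a plane which contains neither. The last relation then shows that $q_\alpha\equiv q_{\alpha'}\pmod{U_0}$. Thus the four-dimensional space $U=U_0\oplus\F q_\alpha$ does not depend on $\alpha$, and $U_\alpha=U\cap\ker\alpha$ by dimension. The group $V$ embeds in $U^*$, and together with $\kappa$ it spans $U^*$, because $U\subseteq T\oplus\F$.

Finally, since $n$ takes values in $U_0$, the form $\Phi$ comes from a nonzero alternating trilinear form on $U_0^*=U^*/\F\kappa$. Hence $\Phi(\alpha,\beta,\gamma)=\det(\alpha,\beta,\gamma,\kappa)$ for a suitable form $\det$ on $U^*$. Equation~\eqref{eq:n} then holds for $\xi\in V$ and for $\xi=\kappa$, and therefore for all $\xi$. We conclude that $L\cong S_\kappa(V)$.
\end{proof}

\section{Comparison with the known simple Lie algebras}\label{sec:comparison}

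We first check that the third family is really distinct from the other two, and that it splits into two parts.

\begin{prop}
No algebra belongs to two of the families of Theorem~\ref{thm:main}. The dimension of the $\F$-span of $V$ in $U^*$, which is three or four, is an isomorphism invariant of $S_\kappa(V)$.
\end{prop}

\begin{proof}
Let $L$ be one of those algebras, with its defining grading. By the proof of Proposition~\ref{prop:simple}, the restricted subalgebra of $\Der L$ generated by $L$ is $L_p=T\oplus L$, where $T=\Hom(V,\F)$. Hence $L$ determines $|V|$, and the ratio $\dim L/(|V|-1)$ singles out the Block algebras.

Extend $\pi$ to $L_p$ by the identity on $T$. Its kernel is $D=\{a\in L_p:a^p\in L\}$, which is intrinsic to $L$. For homogeneous $x,y$ we have $\pi([x-\pi(x),y-\pi(y)])=\Lambda(x,y)$. Hence $D$ is a subalgebra if and only if $\Lambda=0$. By~\eqref{eq:power}, $\pi(e^\alpha t)$ is the map $\beta\mapsto\beta(t)$. Thus $D$ is a subalgebra for $S(V)$ but not for $S_\kappa(V)$, and $\dim L/(L\cap D)$ is the dimension of the $\F$-span of $V$.
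\end{proof}

The Block and special algebras are of Cartan type, Hamiltonian and special respectively, see~\cite{Str}. For $p>7$, Theorem~\ref{thm:main} therefore recovers the result of~\cite{BKK}, with the algebras given by explicit multiplication tables.

Now let $p=3$, and suppose that $V$ spans a three-dimensional subspace of $U^*$. Let $q\in U$ be annihilated by $V$, with $\kappa(q)=1$. Then $S_\kappa(V)$ is graded over the integers modulo $2$. Its even part is a special algebra in three variables. Its odd part is spanned by the elements $e^\alpha q$, which behave as the exact differential forms $de^\alpha$. The product of two of these is their exterior product, read as a vector field by means of the volume form. This is the construction of Skryabin's series $X$ in~\cite{Skr}, and the smallest example has dimension $78$.

If $V$ spans $U^*$, then $S_\kappa(V)$ is a deformation of the special algebra $S(V)$ in four variables, to which it degenerates as $\kappa$ is scaled to zero. The smallest examples have dimension $240$. These are the algebras which we have not found in the literature. We expect them to be filtered deformations of the graded algebras $\mathfrak{by}^{(1)}(7;\underline N)$ studied in~\cite{GL}, which also originate in~\cite{Skr}, but we do not prove this.

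\begin{rem}
Characteristic two is not covered by our argument. We used that $p$ is odd in Lemmas~\ref{lemma:second}, \ref{lemma:Weyl}, \ref{lemma:quadratic} and~\ref{lemma:rank}, and in Proposition~\ref{prop:one}. The results of Section~\ref{sec:switching} and Lemma~\ref{lemma:span} hold for $p=2$ with the same proofs.
\end{rem}

\begin{thebibliography}{BKK95}

\bibitem[AM15]{AM}
M.~Avitabile and S.~Mattarei, \emph{Laguerre polynomials of derivations}, Israel J. Math. \textbf{205} (2015), 109--126.

\bibitem[BKK95]{BKK}
G.~Benkart, A.~I. Kostrikin, and M.~I. Kuznetsov, \emph{Finite-dimensional simple Lie algebras with a nonsingular derivation}, J. Algebra \textbf{171} (1995), 894--916.

\bibitem[Blo58]{Blo}
R.~E. Block, \emph{New simple Lie algebras of prime characteristic}, Trans. Amer. Math. Soc. \textbf{89} (1958), 421--449.

\bibitem[BW82]{BW}
R.~E. Block and R.~L. Wilson, \emph{The simple Lie $p$-algebras of rank two}, Ann. of Math. (2) \textbf{115} (1982), 93--168.

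\bibitem[BFS14]{BFS}
J.-M. Bois, R.~Farnsteiner, and B.~Shu, \emph{Weyl groups for non-classical restricted Lie algebras and the Chevalley restriction theorem}, Forum Math. \textbf{26} (2014), 1333--1379.

\bibitem[CM05]{CM}
A.~Caranti and S.~Mattarei, \emph{Gradings of non-graded Hamiltonian Lie algebras}, J. Aust. Math. Soc. \textbf{79} (2005), 399--440.

\bibitem[CN00]{CN}
A.~Caranti and M.~F. Newman, \emph{Graded Lie algebras of maximal class.~II}, J. Algebra \textbf{229} (2000), 750--784.

\bibitem[FV01]{FV}
R.~Farnsteiner and D.~Voigt, \emph{Schemes of tori and the structure of tame restricted Lie algebras}, J. London Math. Soc. (2) \textbf{63} (2001), 553--570.

\bibitem[GL05]{GL}
P.~Grozman and D.~Leites, \emph{Structures of $G(2)$ type and nonintegrable distributions in characteristic $p$}, Lett. Math. Phys. \textbf{74} (2005), 229--262; revised version, arXiv:math/0509400.

\bibitem[Jac55]{Jac}
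N.~Jacobson, \emph{A note on automorphisms and derivations of Lie algebras}, Proc. Amer. Math. Soc. \textbf{6} (1955), 281--283.

\bibitem[McL67]{McL}
J.~McLaughlin, \emph{Some groups generated by transvections}, Arch. Math. (Basel) \textbf{18} (1967), 364--368.

\bibitem[Pre86]{Pre}
A.~A. Premet, \emph{On Cartan subalgebras of Lie $p$-algebras}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{50} (1986), 788--800.

\bibitem[PS06]{PS}
A.~Premet and H.~Strade, \emph{Classification of finite dimensional simple Lie algebras in prime characteristics}, Contemp. Math. \textbf{413} (2006), 185--214.

\bibitem[Sha94]{Sha}
A.~Shalev, \emph{Simple Lie algebras and Lie algebras of maximal class}, Arch. Math. (Basel) \textbf{63} (1994), 297--301.

\bibitem[Skr93]{Skr}
S.~M. Skryabin, \emph{New series of simple Lie algebras of characteristic $3$}, Russian Acad. Sci. Sb. Math. \textbf{76} (1993), 389--406.

\bibitem[Str04]{Str}
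H.~Strade, \emph{Simple Lie algebras over fields of positive characteristic. I. Structure theory}, de Gruyter, Berlin, 2004.

\bibitem[Win69]{Win}
D.~J. Winter, \emph{On the toral structure of Lie $p$-algebras}, Acta Math. \textbf{123} (1969), 69--81.

\end{thebibliography}
\end{document}
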